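# Horospherical subgroups in characteristics two and three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maccan's classification of the subgroup schemes of a reductive group that contain a Borel subgroup is extended to all subgroup schemes that contain a maximal unipotent subgroup, with no restriction on the characteristic or the type. Each of them is the stabiliser of an affine subspace for a canonical affine action. This settles the open case of characteristic two, where continuous families of conjugacy classes appear, and corrects the known statement in characteristic three.

## Introduction

Let $G$ be a connected reductive group over an algebraically closed field $k$, with Borel subgroup $B=TU$. A closed subgroup scheme of $G$ is *horospherical* if it contains a conjugate of $U$. In characteristic zero, such a subgroup is the common kernel of some characters of a parabolic subgroup [Pas]. From now on $k$ has characteristic $p>0$.

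The subgroups $P\supset B$ were classified by Wenzel [Wen] and Haboush–Lauritzen [HL] when $p\ge5$ or $G$ is simply laced. Maccan [Mac1, Mac2] completed the classification. The main theorem of [Mac2] says that $P=\bigcap_\alpha\langle P,P^\alpha\rangle$, where the $P^\alpha$ are the maximal smooth parabolic subgroups. Brion, Maccan and Srimathy [BMS] have carried this over to arbitrary fields.

Maccan and Terpereau [MT] began the study of subgroups $H\supset U$. Their main theorem states that for $p\geq3$ these are all normalised by $T$, and they leave $p=2$ as an open problem. Knop's classification in rank one [Kno] already contains subgroups of $\mathrm{SL}_2$ that are not normalised by $T$ when $p=2$. The statement of [MT], which we quote from the arXiv version, also needs a correction for $p=3$: Example 3.3 gives a counterexample in $\mathrm{SL}_3$ that can be checked by hand.

We classify all subgroups $H\supset U$, in every characteristic. To a parabolic subgroup $P\supset B$ we attach the following objects.

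- The common kernel $D_P\subset T$ of the characters of $P$ restricted to $T$. For $D_P\subset D\subset T$, we let $P_D\subset P$ be the common kernel of the characters trivial on $D$.
- An explicit finite set $\Gamma$ of characters of $T$, the *corners* of $P$. When $p=2$, some corners are called *isolated*.
- An affine action of $P$ on $\mathbb V=\bigoplus_{\nu\in\Gamma}L_\nu$, where $L_\nu$ is the simple $P$-module of highest weight $-\nu$. The highest weight vectors $w_\nu$ form a basis of $\mathbb V^U=k^\Gamma$.

For instance, let $G$ be simply laced and let $m_\alpha$ be the height of $P\cap U_{-\alpha}$, for $\alpha$ simple. The corners are the $p^{m_\alpha-1}\alpha$ with $0<m_\alpha<\infty$. Such a corner is isolated when $p=2$ and $m_\beta<m_\alpha$ for all neighbours $\beta$ of $\alpha$.

**Theorem 1.** *The subgroups of $G$ containing $U$ are in bijection with the triples $(P,D,Z)$, where $P\supset B$ is parabolic, $D_P\subset D\subset T$, and $Z=c+W$ is an affine subspace of $k^\Gamma$ such that:*

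1. *the linear subspace $W$ is $D$-stable;*
2. *$c$ can be chosen in the span of those $w_\nu$ for which $\nu$ is isolated and $\nu|_D$ has order exactly two;*
3. *$Z$ lies in no coordinate hyperplane.*

*The subgroup attached to $(P,D,Z)$ is*
$$H(P,D,Z)=\operatorname{Stab}_{P_D}(c+\mathbb W),$$
*where $\mathbb W\subset\mathbb V$ is the $P_D$-submodule generated by $W$. Together with $T$, it generates $P$.*

The parabolic subgroups are the case $D=T$. Their classification is an input to our proof.

Section 1 constructs the affine action and attaches a triple to each $H$. Its key lemma is that the projection of $H\cap B^-$ to $T$ contains $D_P$. Section 2 proves Theorem 1 by an induction that removes one infinitesimal layer at a time, with separate arguments for types $B_n$ and $G_2$ in characteristic two. Section 3 draws some consequences, among them the following.

**Theorem 2.** *Fix $P$ and $D$. The corresponding horospherical subgroups form one conjugacy class if $p\ge5$, and $2^e$ classes if $p=3$, for an explicit integer $e$. If $p=2$ they can form infinitely many classes, already in $\mathrm{SL}_8$.*

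## 1. Preliminaries

### 1.1. Notation and conventions

Subgroups, stabilisers and images are scheme-theoretic. We write ${}_mY$ for the $m$-th Frobenius kernel of a group $Y$, and regard vector spaces as vector groups. We refer to [Jan] for distribution algebras, and number simple roots as in Bourbaki.

Let $\Delta\subset\Phi^+$ be the simple and positive roots, and let $e_\gamma,f_\gamma,h_\gamma$ be Chevalley generators for $\gamma\in\Phi^+$. For $\alpha\in\Delta$, the maximal smooth parabolic $P^\alpha\supset B$ is the one not containing $U_{-\alpha}$. Let $\pi\colon B^-=U^-T\to T$ be the projection. We fix an order on $\Phi^+$ and write
$$g=\prod_\gamma u_{-\gamma}(x_\gamma(g))\cdot\pi(g)\qquad(g\in B^-).$$

A *$p$-root* is a character $\nu=p^m\gamma$ with $\gamma\in\Phi^+$ and $m\ge0$. We set
$$\nu^\vee=p^{-m}\gamma^\vee,\qquad x_\nu=x_\gamma^{p^m},\qquad f_\nu=f_\gamma^{(p^m)},\qquad U^-[\nu]={}_{m+1}U_{-\gamma}.$$
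The *degree* of $\nu$ is the sum of its coefficients on $\Delta$. We say that $\nu$ *involves* $\alpha$ if $\alpha$ is in its support.

Let $H\supset U$ and put $H^-=H\cap B^-$. The root subgroups contained in $H$ generate, with $T$, a smooth parabolic $P_I$. If $n\in H(k)$ normalises $T$, then $nBn^{-1}\subset P_I$, so $n\in P_I$. The Bruhat decomposition therefore gives
$$(P_I,P_I)\subset H_{\rm red}\subset P_I.\tag{1.1}$$
Hence $H\cap B^-U=H^-\times U$ meets every component of $H$ and is schematically dense. We call $P=\langle H,T\rangle$ the *envelope* of $H$. Since $H\subset{}_mG\cdot P_I$ for large $m$, we have $P_{\rm red}=P_I$.

For $P\supset B$, the group $P\cap U^-$ is the product of the $P\cap U_{-\gamma}$ [Wen]. So $P$ is determined by
$$\Sigma(P)=\{\nu: U^-[\nu]\subset P\}.$$
Moreover $\operatorname{Dist}(P)=\operatorname{Dist}(P\cap U^-)\operatorname{Dist}(B)$, and the first factor is generated by the $f_\nu$ with $\nu\in\Sigma(P)$. By the usual highest weight argument, a simple $P$-module has a single line of $U$-invariants and is determined by the weight $\chi$ of that line. We denote it by $L(\chi)$. The *top coordinate* of $L(\chi)$ is its $T$-equivariant projection to that line.

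### 1.2. Isogenies and parabolic subgroups

Parabolic subgroups decompose along the simple factors [Mac2, Lemma 1.2], so in this subsection $G$ is simple and simply connected. Call $G$ *special* if its Dynkin diagram has an edge of multiplicity $p$. Let
$$1=N_0\subset N_1\subset N_2\subset\cdots$$
be the kernels of the iterated very special isogenies [CGP, §7.1] if $G$ is special, and the Frobenius kernels otherwise. The *level* of $\nu$ is the least $\ell$ with $U^-[\nu]\subset N_\ell$.

The roots of $\mathfrak n=\operatorname{Lie}N_1$ form a root system $\Psi$. It consists of the short roots if $G$ is special, and of all roots otherwise. We have $\mathfrak n=\mathfrak n^-\oplus\mathfrak n^0\oplus\mathfrak n^+$, where $\mathfrak n^0$ is spanned by the $h_\alpha$ with $\alpha\in\Delta\cap\Psi$. Roots outside $\Psi$ vanish on $\mathfrak n^0$. If two roots and their sum lie in $\Psi$, their structure constant is nonzero in $k$, except possibly for $G_2$ with $p=2$.

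For $\alpha\in\Delta$, let $\alpha^s$ be the sum of the simple roots on the shortest path from $\alpha$ to $\Delta\cap\Psi$. Then $\Pi=\{\alpha^s\}$ is the basis of $\Psi$. Let $\nu(\alpha,\ell)$ be the root $\alpha^s$ of $G/N_{\ell-1}$, viewed as a $p$-root of $G$. Among the $p$-roots of level $\ell$ involving $\alpha$, it has the smallest support and the smallest degree.

In type $G_2$, let $a,b$ be the short and long simple roots, and put $\delta=2a+b$.

**Theorem 1.1** ([Wen, HL, Mac1, Mac2]). *Let $B\subset P\subsetneq G$.*

*(a) Exclude $G_2$ with $p=2$. Then $\langle P,P^\alpha\rangle=N_{n_\alpha}P^\alpha$ for some $0\le n_\alpha\le\infty$, where $N_\infty=G$, and $P$ is the intersection of these groups. Thus a $p$-root of level $\ell$ lies in $\Sigma(P)$ exactly when $\ell\le n_\alpha$ for all $\alpha$ that it involves.*

*(b) For $G_2$ with $p=2$, there is $q=2^m$ such that $\Sigma(P)$ consists of all $p$-roots of level $\le m$ together with $q\Sigma_0$. The possible sets $\Sigma_0$ are those in the left column below, where $1\le r\le\infty$ and $S_r(\gamma)=\{2^j\gamma:0\le j<r\}$.*

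| $\Sigma_0$ | corners (see Proposition 1.6) |
|---|---|
| $\emptyset$ | $qa/2,\ q\delta/2$ |
| $S_r(a)$ | $2^{r-1}qa,\ qb/2$ |
| $S_r(b)$ | $2^{r-1}qb,\ qa/2,\ q\delta/2$ |
| $S_r(b)\cup\{\delta\}$ | $q\delta$, and $2^{r-1}qb$ if $r\ge2$ |
| $S_r(b)\cup\{a,a+b\}$ | $qa,\ 2^{r-1}qb$ |

For reductive $G$ we use these notions factor by factor, and also write $N_\ell$ for its image in $G$.

### 1.3. Characters

Restriction embeds $X(P)$ in $X(T)$. For $p\ge3$, compare part (2) below with [HL, MT].

**Lemma 1.2.** *Let $H\supset U$ have envelope $P$.*

1. *For $\alpha\in\Delta$, we have $p^m\alpha\in\Sigma(P)$ if and only if $x_\alpha^{p^m}\ne0$ on $H^-$.*
2. *A character $\chi$ of $T$ lies in $X(P)$ if and only if $\langle\chi,\sigma^\vee\rangle\in p\mathbf Z$ for all $\sigma\in\Sigma(P)$. It suffices to test multiples of simple roots.*
3. *$\pi(H^-)\supset D_P$.*

*Proof.* For (1) and (2) we pass to a central cover, so that the fundamental weights $\omega_\alpha$ are characters.

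Let $\chi\in X(P)$ and $p^m\gamma\in\Sigma(P)$. For $0<j<p^{m+1}$, the element $e_\gamma^{(j)}f_\gamma^{(j)}$ acts on $\chi$ both as $0$ and as $\binom{\langle\chi,\gamma^\vee\rangle}{j}$. So $p^{m+1}$ divides $\langle\chi,\gamma^\vee\rangle$. This proves necessity in (2).

In (1), the "if" part is clear. Conversely, suppose $x_\alpha^q=0$ on $H^-$, where $q=p^m$. Let $v$ be a highest vector of the simple $G$-module $L$ of highest weight $q\omega_\alpha$.

A weight vector $y\notin kv$ which is $U$-invariant modulo $kv$ gives a nonzero homomorphism $u\mapsto uy-y$ from $U$ to $kv$. It is nonzero on some simple root subgroup, which forces $y\in kf_{q\alpha}v$. On the other hand, by density of $H^-U$, the $H$-module generated by $v$ has no component along $f_{q\alpha}v$. Its image in $L/kv$ thus has no $U$-invariants and is zero. So $H$, and hence $P$, stabilises $kv$. Then $q\omega_\alpha\in X(P)$ and $q\alpha\notin\Sigma(P)$.

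Applied to $H=P$, this argument shows that $q\omega_\alpha\in X(P)$ whenever $q\alpha\notin\Sigma(P)$. This gives sufficiency in (2).

For (3), let $\chi$ be trivial on $\pi(H^-)$, and let $g$ be the universal point of $H^-$. Over $k[H^-][[s]]$, the point $u_\alpha(s)g$ of $H$ lies in $H^-U$. By a computation in $\mathrm{SL}_2$, its torus component is $\alpha^\vee(1+sx_\alpha(g))\,\pi(g)$. Hence
$$(1+sx_\alpha)^{\langle\chi,\alpha^\vee\rangle}=1\quad\text{on }H^-.$$
If $p^m$ exactly divides $\langle\chi,\alpha^\vee\rangle$, the coefficient of $s^{p^m}$ gives $x_\alpha^{p^m}=0$. By (1) and (2), $\chi\in X(P)$. ∎

A $T$-stable subgroup with envelope $P$ is normal in $P$ with torus quotient, so it is one of the $P_D$. By (3), the smallest $T$-stable subgroup containing $H$ is $P_D$ with $D=\pi(H^-)$.

**Lemma 1.3.** *Let $\nu\ne\nu'$ in $\Sigma(P)$ satisfy $\nu-\nu'\in X(P)$. Then either $p=2$ and they are orthogonal, or $p=3$ and they have equal length and angle $2\pi/3$. In both cases $p\nu\notin\Sigma(P)$.*

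*Proof.* By Lemma 1.2, $m=\langle\nu',\nu^\vee\rangle$ and $m'=\langle\nu,\nu'^\vee\rangle$ are integers congruent to $2$ modulo $p$. They have the same sign, and $mm'\le4$.

If they are positive, both equal $2$ and $\nu=\nu'$. If they vanish, $p=2$. If they are negative, then $mm'\le3$ because $\nu,\nu'$ are not proportional, so $p=3$ and $m=m'=-1$. In the last two cases $\langle\nu-\nu',(p\nu)^\vee\rangle=1$. ∎

### 1.4. Corners

A *cocycle* on $H$ with values in an $H$-module $Y$ is a morphism $z\colon H\to Y$ with $z(gh)=z(g)+gz(h)$. It defines an affine action $g*y=gy+z(g)$. Its kernel is the stabiliser of $0$.

**Lemma 1.4.** *Let $H\supset U$, let $z\colon H\to Y$ be a cocycle vanishing on $U$, and let $\theta$ be a linear map on $Y$ which is injective on $Y^U$. If $\theta z=0$ on $H^-$, then $z=0$.*

*Proof.* The smallest subspace through which $z$ factors is a submodule. By density of $H^-U$ it lies in $\ker\theta$. It therefore has no nonzero $U$-invariants, and so is zero. ∎

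**Proposition 1.5.** *Let $P'\supset B$ be a maximal proper subgroup of $P$.*

1. *The set $\Sigma(P)\setminus\Sigma(P')$ has a unique element $\nu$ of least degree. There is a cocycle $z_\nu\colon P\to L_\nu=L(-\nu)$ with kernel $P'$, whose top coordinate on $P^-$ is $x_\nu$. Up to isomorphism, it is the only nonzero cocycle with values in a simple module that vanishes on $P'$.*
2. *We have $\nu\in\Sigma(P'')$ for every other maximal subgroup $P''\supset B$.*

*Proof.* For large $m$ we have ${}_mP\not\subset P'$, so $P={}_mP\cdot P'$ and $P/P'$ is infinitesimal. The module $E=k[P/P']^*$ is generated by the evaluation $v$ at the base point, whose stabiliser is $P'$. The kernel $E^+$ of the augmentation $E\to k$ is spanned by vectors $f_{\sigma_1}\cdots f_{\sigma_r}v$ with $\sigma_r\notin\Sigma(P')$.

Choose $\nu$ of least degree. Then $w=f_\nu v$ is nonzero, since otherwise $U^-[\nu]$ would fix $v$. It is $U$-invariant, because its weight has maximal degree in $E^+$.

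Modulo the submodule generated by $w$, the vector $v$ is fixed by $P'$ and $U^-[\nu]$, hence by $P$. So $w$ generates $E^+$. Thus $\nu$ is unique, and $L(-\nu)$ is the unique simple quotient of $E^+$.

Let $z_\nu(g)$ and $w_\nu$ be the images of $gv-v$ and $w$ in $L(-\nu)$. By minimality of $\nu$, the coefficient of $w$ in $gv$ is $x_\nu(g)$ for $g\in P^-$. The kernel of $z_\nu$ is $P'$ by maximality. Every cocycle vanishing on $P'$ comes from a module map out of $E^+$, which gives uniqueness.

Finally, $z_\nu$ is nonzero on $P''$. By Lemma 1.4, $x_\nu$ is nonzero on $P''\cap B^-$, which is (2). ∎

These elements $\nu$ are the *corners* of $P$, and $\Gamma$ is the set of corners.

**Proposition 1.6.** *In case (a) of Theorem 1.1, the corners are the $\nu_\alpha=\nu(\alpha,n_\alpha)$ with $0<n_\alpha<\infty$, omitting $\nu_\alpha$ whenever some $\nu_\beta$ with $\beta\neq\alpha$ and $n_\beta=n_\alpha$ involves $\alpha$. Moreover $\ker z_{\nu_\alpha}=P\cap N_{n_\alpha-1}P^\alpha$.*

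*In case (b) they are given by the table, omitting the entries with $q/2$ if $m=0$ and those with $2^{r-1}$ if $r=\infty$.*

*Proof.* In case (a), a maximal subgroup has the same reduced part as $P$. By Theorem 1.1, the maximal subgroups are therefore the maximal members of the family $P'_\alpha=P\cap N_{n_\alpha-1}P^\alpha$, $0<n_\alpha<\infty$.

By the minimality of the support of $\nu_\beta$, a parabolic $P'\subset P$ lies in $P'_\beta$ exactly when $\nu_\beta\notin\Sigma(P')$. Hence $P'_\alpha\subset P'_\beta$ exactly when $n_\alpha=n_\beta$ and $\nu_\beta$ involves $\alpha$. For $\alpha\ne\beta$ the reverse inclusion then fails.

Case (b) is read off the list. ∎

In all cases, a corner $\nu$ of level $\ell$ satisfies $p\nu\notin\Sigma(P)$. Also, $\ker z_\nu$ contains $P\cap N_{\ell-1}$ and the intersections of $P$ with the other simple factors. These subgroups are normal in $P$, so they act trivially on the whole affine space $L_\nu$.

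**Definition 1.7.** A corner $\nu$ is *isolated* if $p=2$ and $\nu$ is orthogonal to all other elements of $\Sigma(P)$ of the same level.

### 1.5. The invariants of a horospherical subgroup

The cocycle $z_P=\sum_\nu z_\nu$ defines the affine action of $P$ on $\mathbb V$. The top coordinates give a map $\theta\colon\mathbb V\to k^\Gamma$, equivariant for the homomorphism
$$P^-\longrightarrow{}_1(k^\Gamma)\rtimes T,\qquad g\longmapsto\big((x_\nu(g))_\nu,\ \pi(g)\big).$$
For $H\subset P$, let $\overline H$ be the image of $H^-$.

Since $P=P_DT$, each $L(\chi)$ remains simple over $P_D$, and its isomorphism class over $P_D$ is given by $\chi|_D$. So the $P_D$-submodules $\mathbb W\subset\mathbb V$ correspond bijectively to the $D$-stable subspaces $W=\mathbb W^U=\theta(\mathbb W)$.

Now let $H\supset U$ have envelope $P$, and put $D=\pi(H^-)$. We have $\overline H\cap{}_1(k^\Gamma)={}_1W$ for a $D$-stable subspace $W$. The quotient $\overline H/{}_1W$ is the graph of a cocycle $D\to k^\Gamma/W$, which is a coboundary because $D$ is diagonalisable. Thus
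$$\overline H=\{(x,t)\in{}_1(k^\Gamma)\rtimes D:\ x+tc-c\in W\}\tag{1.2}$$
for some $c$ in the sum of the nontrivial $D$-weight spaces. This $c$ is unique modulo $W$. We attach to $H$ the triple $(P,D,Z=c+W)$ and put
$$\widehat H=H(P,D,Z).$$

Call a cocycle on $P_D$ *admissible* if it has the form $g\mapsto\phi(z_P(g))+gy-y$. Here $Y$ is a direct sum of modules $L(\chi)$, the map $\phi\colon\mathbb V\to Y$ is $P_D$-linear, and $y\in Y^U$.

**Lemma 1.8.** *The group $\widehat H$ is the common kernel of the admissible cocycles vanishing on $H$. In particular $H\subset\widehat H$.*

*Proof.* We may take $Y=L(\chi)$. The top coordinate of the cocycle is then $\xi(x)+\xi_0(\chi(t)-1)$, where $\xi$ is the linear form on $k^\Gamma$ induced by $\phi$ and $\xi_0$ is the coordinate of $y$.

By Lemma 1.4 and (1.2), the cocycle vanishes on $H$ exactly when $\xi(W)=0$ and $(\xi_0-\xi(c))(\chi-1)=0$ on $D$. If $\chi|_D$ is trivial, then $Y$ is a trivial module and $y$ plays no role. So the cocycles in question are the maps $g\mapsto\phi(g*c-c)$ with $\phi(\mathbb W)=0$. ∎

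## 2. Classification

We first prove that $H=\widehat H$, and then determine which triples occur.

### 2.1. Ingredients for the proof

Let $H\supset U$ have envelope $P$, and put $D=\pi(H^-)$.

**Lemma 2.1.** *Let $G$ be simply laced and let $\chi\in X(D)$. Every cocycle $H^-\to k_\chi$ is a linear combination of $\chi\circ\pi-1$ and of functions $x_\nu$, where $\nu\in\Sigma(P)$ is a multiple of a simple root and $-\nu|_D=\chi$.*

*Proof.* Let $\lambda$ be a cocharacter contracting $U^-$, and let $H_0$ be the flat limit of $\lambda(t)H\lambda(t)^{-1}$ as $t\to0$. It is a subgroup with $U\subset H_0\subset P$.

For large $m$, the scheme $H/H_{\rm red}$ is a point of the Hilbert scheme of the finite $T$-scheme ${}_mG\,H_{\rm red}/H_{\rm red}$. Hence $H_0$ is $T$-stable for generic $\lambda$.

The grading of $k[B^-]$ by $\lambda$ induces an increasing filtration of $k[H^-]$, indexed by $\mathbf N$. Its associated graded Hopf algebra is $k[H_0^-]$, and its degree zero part is $k[D]$. So
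$$H_0^-=(H_0\cap U^-)\rtimes D.$$
By Theorem 1.1 for $H_0T$ and the commutator formula, $H_0\cap U^-$ is generated by the $H_0\cap U_{-\alpha}$ with $\alpha$ simple.

The statement holds for $H_0^-$. Indeed, after subtracting a coboundary, a cocycle vanishes on $D$. On each $H_0\cap U_{-\alpha}$ it is then an additive polynomial in $x_\alpha$ of the prescribed weight, and these restrictions determine it.

Finally, the leading term of a cocycle on $H^-$ is a homogeneous cocycle on $H_0^-$. The listed functions are homogeneous and are cocycles on $H^-$. Subtracting a combination of them lowers the degree, and we conclude by induction. ∎

Up to the end of §2.3 we fix a simple factor $G^\circ$ of $G$, and a subgroup $R\subset H\cap G^\circ$ which is normal in $H$ and contains $U\cap G^\circ$. Roots are those of $G^\circ$. The Lie algebras $\mathfrak g$, $\mathfrak p^\alpha$, $\mathfrak n$ are taken in its simply connected cover.

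Let $\mathfrak r\subset\mathfrak n$ be the preimage of $\operatorname{Lie}R$. It is an $H$-stable subalgebra containing $\mathfrak n^+$, and it determines $R\cap N_1$.

**Lemma 2.2.** *Let $\alpha$ be a simple root with $H\not\subset P^\alpha$. Exclude $\alpha=a$ in type $G_2$ with $p=2$. Then $\mathfrak r$ meets $f_{\alpha^s}+\mathfrak p^\alpha$, or $\mathfrak r$ is normalised by a nonzero element of $kf_\alpha+kf_{\alpha^s}$. If $\alpha\in\Psi$, then $h_\alpha\in\mathfrak r$.*

*Proof.* We first show that
$$(\mathfrak g/\mathfrak p^\alpha)^U\subset kf_\alpha+kf_{\alpha^s}.\tag{2.1}$$
Let $f_\gamma$ be invariant. If $\gamma=\gamma'+\gamma''$ with positive roots and $\gamma'$ involving $\alpha$, then $[e_{\gamma''},f_\gamma]$ must vanish.

If $\gamma$ is long, this bracket is $\pm f_{\gamma'}$, so $\gamma=\alpha$. If $\gamma\in\Psi$, the nonvanishing of structure constants in $\Psi$ gives $\gamma=\beta^s$ for some $\beta$, and applying $e_\beta$ gives $\beta=\alpha$. For $G_2$ with $p=2$ and $\alpha=b$, the short roots are excluded instead by $[e_a,f_{a+b}]=e_a^{(2)}f_\delta=f_b$.

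If $\mathfrak r\not\subset\mathfrak p^\alpha$, then (2.1) gives the first alternative.

Suppose $\mathfrak r\subset\mathfrak p^\alpha$. As $\mathfrak r\supset\mathfrak n^+$, it is graded by a cocharacter $\lambda$ defining $P^\alpha$. Its normaliser $E$ in the simply connected cover contains $\lambda$ and is not contained in $P^\alpha$. Let $U_\lambda^-$ be the unipotent radical opposite to that of $P^\alpha$. By [CGP, Proposition 2.1.8], $E\cap U^-_\lambda$ is connected and $(E\cap U_\lambda^-)\times(E\cap P^\alpha)$ is open in $E$.

By (1.1) for $E$, it follows that $E\cap U^-_\lambda\neq1$, so $\operatorname{Lie}E\not\subset\mathfrak p^\alpha$. Since $\operatorname{Lie}E$ is graded and $U$-stable, (2.1) gives the second alternative.

If $\alpha\in\Psi$, bracketing with $e_\alpha\in\mathfrak r$ gives $h_\alpha\in\mathfrak r$ in both cases. ∎

### 2.2. The general case

Here we exclude types $B_n$ ($n\ge1$, with $B_1=A_1$ and $B_2=C_2$) and $G_2$ when $p=2$. Then no root of $\Psi$ vanishes on $\mathfrak n^0$. Put
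$$\mathfrak a=\bigoplus_{\nu\in\Pi}kf_\nu,\qquad\mathfrak w=\mathfrak r\cap\mathfrak a.$$

**Proposition 2.3.** *Suppose $H\not\subset P^\alpha$ for every simple root $\alpha$ of $G^\circ$. Then $\mathfrak r$ is generated by $\mathfrak n^0$, $\mathfrak n^+$ and $\mathfrak w$. Moreover, $\mathfrak w$ is cut out in $\mathfrak a$ by differentials of admissible cocycles vanishing on $H$.*

*Proof.* **Step 1: generation.** By Lemma 2.2, $\mathfrak n^0\subset\mathfrak r$. Order the weights by a generic linear form taking values close to $1$ on $\Pi$. The lowest weight components of the elements of $\mathfrak r$ span a $T$-stable subalgebra of the same dimension, containing $\mathfrak n^0+\mathfrak n^+$.

Its roots form a parabolic subset of $\Psi$, so its negative part is generated by some $f_\nu$ with $\nu\in\Pi$. Each of these is the lowest component of an element of $\mathfrak w$. Comparing dimensions, $\mathfrak w$ generates $\mathfrak r\cap\mathfrak n^-$. In particular, $\mathfrak w$ is also the projection of $\mathfrak r$ to $\mathfrak a$.

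**Step 2: each $f_{\alpha^s}$ occurs in an element of $\mathfrak w$.** We use induction on the distance from $\alpha$ to $\Delta\cap\Psi$. By Lemma 2.2, we may assume that a nonzero $x\in kf_\alpha+kf_{\alpha^s}$ normalises $\mathfrak r$.

If $f_{\alpha^s}$ occurs in $x$, then $kf_{\alpha^s}=[\mathfrak n^0,x]\subset\mathfrak r$. Otherwise $\alpha\notin\Psi$, and $f_\alpha$ normalises $\mathfrak r$. Write $\alpha^s=\alpha+\beta^s$, and bracket $f_\alpha$ with an element in which $f_{\beta^s}$ occurs.

**Step 3: $\mathfrak w$ is $D$-stable.** Call $\beta^s\in\Pi$ *inner* if $\alpha^s=\alpha+\beta^s$ for some $\alpha$, and *outer* otherwise. The outer elements are the maximal elements of $\Pi$ for the dominance order of $G$. If $\beta^s$ is inner, Step 2 gives $kf_{\beta^s}=[e_\alpha,\mathfrak w]\subset\mathfrak w$.

The group $H^-$ acts on $\mathfrak a\cong\mathfrak n^-/[\mathfrak n^-,\mathfrak n^-]$ and preserves $\mathfrak w$. Let $g=ut$ be a point of $H^-$. For outer $\nu$ we have $uf_\nu=f_\nu$. For inner $\nu$, both $f_\nu$ and $uf_\nu=\nu(t)gf_\nu$ lie in $\mathfrak w$. So $u$ preserves $\mathfrak w$, and hence so does $t$.

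**Step 4: the equations of $\mathfrak w$ involve only corners.** Let $\xi\in\mathfrak a^*$ be a $D$-eigenvector vanishing on $\mathfrak w$, and let $C=\{\nu:\xi(f_\nu)\ne0\}$. By Steps 2 and 3, $C$ has at least two elements, all outer. They lie in $\Sigma(P)$, since all $n_\alpha\ge1$. Their differences lie in $X(P)$, since $D\supset D_P$. So Lemma 1.3 applies.

If $G^\circ$ is not special, each $\nu\in C$ is simple and $p\nu\notin\Sigma(P)$, so $\nu$ is a corner.

Suppose $G^\circ$ is special. Type $G_2$ has only one outer element, and the two outer elements of $F_4$ are not orthogonal. So the type is $C_n$. By Lemma 1.2, the elements of $C$ have the same neighbours in the diagram of $\Pi$, which is of type $D_n$. This forces $n=4$ and $C=\{\alpha_1,\alpha_3+\alpha_4\}$.

Their difference has odd pairing with $\alpha_4^\vee$, so $\alpha_4\notin\Sigma(P)$ and $n_{\alpha_4}=1$. Since $2\alpha_1\notin\Sigma(P)$ and $\nu(\alpha_1,2)$ involves $\alpha_4$, also $n_{\alpha_1}=1$. Both elements are corners by Proposition 1.6.

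**Step 5: the cocycles.** The $L_\nu$ with $\nu\in C$ are isomorphic over $P_D$. Identify them so that the $w_\nu$ agree, and let
$$z=\sum_{\nu\in C}\xi(f_\nu)z_\nu.$$
This cocycle is admissible. Its differential vanishes on $\mathfrak n^0+\mathfrak n^+$. On $\mathfrak a$ it equals $\xi$ times the highest vector, because the elements of $C$ are maximal in $\Pi$.

By Step 1, $z$ vanishes on the normal subgroup $R\cap N_1$ of $H$. So the values of $z|_H$ are fixed by $R\cap N_1$, and hence killed by $\mathfrak n^0$. Since $\mathfrak n^0$ acts nontrivially on the highest line, their top coordinate is zero. By Lemma 1.4, $z|_H=0$. ∎

### 2.3. Types $B_n$ and $G_2$ in characteristic two

Call a module $V$ for a reductive group *natural* if either $\dim V\le1$, or one simple factor acts as $\mathrm{SL}(V)$ through an isomorphism and the others act trivially.

We need the following description of type $B_n$. The kernel $M$ of $\mathrm{SO}_{2n+1}\to\mathrm{Sp}_{2n}$ is ${}_1\mathfrak m$, where $\mathfrak m$ is the $2n$-dimensional symplectic module, with weights $\pm\varepsilon_j$. Its $U$-stable subspaces form a complete flag.

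For $0\le i\le n$, let $\mathfrak m_i$ be the sum of its weight spaces other than those of $-\varepsilon_1,\dots,-\varepsilon_i$. For $i\ge1$ the stabiliser of $\mathfrak m_i$ is $MP^{\alpha_i}$, and $M\cap P^{\alpha_i}={}_1\mathfrak m_i$. The unipotent radical of $P^{\alpha_i}$ acts trivially on $V=\mathfrak m/\mathfrak m_i$. Hence there is a surjection
$$MP^{\alpha_i}\longrightarrow{}_1V\rtimes\big(\mathrm{GL}(V)\times\mathrm{Sp}_{2n-2i}\big)\quad\text{with kernel }\ {}_1\mathfrak m_i\cdot R_u(P^{\alpha_i}).\tag{2.2}$$

**Proposition 2.4.** *Let $p=2$ and let $G^\circ$ be of type $B_n$ or $G_2$. Suppose $H\not\subset P^\alpha$ for every simple root $\alpha$ of $G^\circ$. Then either $R\supset N_1$, or $P$ has a quotient ${}_1V\rtimes P'$ by a subgroup of $R$ with the following properties:*

- *$P'$ is parabolic in an isogenous image $G'$ of the Levi subgroup of some $P^\alpha$, with $\alpha$ in $G^\circ$;*
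- *$V$ is a natural $G'$-module on which the other simple factors of $G$ act trivially.*

*In type $G_2$, if $a\in\Sigma(P)$ then moreover $\mathfrak n^0\subset\mathfrak r$.*

*Proof.* **Type $B_n$.** By Lemma 2.2, $h_{\alpha_n}\in\mathfrak r$, so $R$ contains the centre of $G^\circ$. After dividing by it, $G^\circ=\mathrm{SO}_{2n+1}$ is a direct factor.

The image of $\mathfrak r$ in $\mathfrak m$ is $U$-stable and contains the positive weight spaces, so it is some $\mathfrak m_i$. If $i=0$ then $R\supset N_1$. Otherwise $H$ stabilises $\mathfrak m_i$, hence so does $P$, and we use (2.2). The image of $P$ contains ${}_1V$, since $P\supset N_1$.

**Type $G_2$, with $a\in\Sigma(P)$.** Here $G^\circ$ is a direct factor. Let $L\subset G^\circ$ be the Levi subgroup of $P^a$. By Lemma 2.2, $h_b\in\mathfrak r$.

For $g\in H^-$, the coefficient of $f_a$ in $gh_b$ is $x_a(g)$, which is a nonzero function by Lemma 1.2. Applying $\operatorname{ad}h_b$, we find a nonzero element of $\mathfrak r$ in
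$$\langle f_a,\ f_{a+b},\ f_{3a+b},\ f_{3a+2b}\rangle.$$
Modulo $\mathfrak n^+$, this space is stable under $e_b$ and $e_\delta$, and their common kernel is $kf_a$. So $f_a\in\mathfrak r$ and $\mathfrak n^0\subset\mathfrak r$.

The weight spaces of $\mathfrak n^0$ in $\mathfrak n^-$ are
$$\langle f_a,f_{3a+2b}\rangle,\qquad\langle f_b,f_\delta\rangle,\qquad\langle f_{a+b},f_{3a+b}\rangle.$$
We have $f_a\in\mathfrak r$, $e_a^{(2)}f_\delta=f_b$ and $e_a^{(2)}f_{3a+b}=f_{a+b}$. So $\mathfrak r$ meets each of these spaces in a $T$-stable subspace. Hence $\mathfrak r$ is $P$-stable. As no root vanishes on $\mathfrak n^0$, we get $\mathfrak r=\operatorname{Lie}(P\cap G^\circ)$.

If $R\not\supset N_1$, we are in the last row of the table with $m=0$. Let $Q\supset P\cap G^\circ$ be the parabolic of that row with $r=\infty$. Its normal subgroup ${}_1Q\cdot R_u(P^a)$ lies in $R$ and has quotient $L/{}_1L$. We take $V=0$.

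**Type $G_2$, with $a\notin\Sigma(P)$.** We are in the fourth row with $m=0$, so $P\cap G^\circ\subset Q=U^-[\delta]P^a$. The group $U_{-\delta}$ commutes with $L'=(L,L)$. For $s^2=0$, the formula $\operatorname{Ad}(u_a(t))f_\delta=f_\delta+t^2f_b$ gives
$$(u_{-\delta}(s),u_a(t))=u_{-b}(st^2).$$
Since $U_a$ and $U_b$ generate $U$, it follows that ${}_1L'\cdot R_u(P^a)$ is normal in $Q$. The quotient is $U^-[\delta]\rtimes L/{}_1L'$, which has the required form with $\dim V=1$.

It remains to see that $f_b\in\mathfrak r$. The universal point of $H^-$ has $G^\circ$-component $u_{-\delta}(s)l$, with $l$ in $L$. Here $s\ne0$, because $H\not\subset P^a$. This point normalises $R$, and $l$ normalises $R_u(P^a)\subset R$. Hence $(u_{-\delta}(s),u_a(1))=u_{-b}(s)$ lies in $R$, as required. ∎

### 2.4. A subgroup is determined by its triple

**Proposition 2.5.** *For every $H\supset U$ we have $H=\widehat H$.*

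*Proof.* The quotients in Proposition 2.4 need not be parabolic subgroups of reductive groups, so we use a larger class of groups in the induction. A *presentation* of $H$ is a surjection
$$\rho\colon P\longrightarrow{}_1V\rtimes P'\qquad\text{with }\ker\rho\subset H,$$
subject to the following conditions:

- $P'$ is parabolic in a connected reductive group $G'$ with Borel subgroup $\rho(B)$;
- $V=\bigoplus_sV^s$ is a sum of natural $G'$-modules, and each simple factor acts nontrivially on at most one summand;
- $V=0$ unless $p=2$.

The identity of $P$ is a presentation. We argue by induction on the pair
$$\big(\dim G',\ |{}_1V|\cdot|P'/P'_{\rm red}|\big),$$
ordered lexicographically.

Let $H'$ be the image of $H$ in $G'$, with invariants $P'$ and $D'$. Then $P_D$ maps onto $P'_{D'}$, since these are the smallest torus-stable subgroups containing $H$ and $H'$. By the uniqueness in Proposition 1.5, admissible cocycles on $P'_{D'}$ pull back to admissible cocycles on $P_D$.

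**Case 1: some simple factor $G^\circ$ of $G'$ acts trivially on $V$.** Put $R=\rho(H)\cap G^\circ$. It is a normal subgroup of $H'$.

If $G^\circ\subset P'$, then $R=G^\circ$ by (1.1), and we divide by $G^\circ$. If $H'\subset P^\alpha$ for a simple root $\alpha$ of $G^\circ$, we divide by $R_u(P^\alpha)\subset R$. Both operations lower $\dim G'$.

In the remaining situation, $N_1\not\subset P'_{\rm red}$. So if $N_1\subset P'$, dividing by $N_1$ lowers the second entry of the pair. For types $B_n$ and $G_2$ with $p=2$, Proposition 2.4 therefore yields a smaller presentation of $H$.

For the other types, $N_1\subset P'$ by Theorem 1.1. Being generated by its root subgroups, $N_1$ lies in $\rho(P_D)$. The group $H^+=\rho^{-1}(\rho(H)N_1)$ thus has the same $P$ and $D$ as $H$, and it has a smaller presentation. By induction and Lemma 1.8, $\widehat H\subset H^+$.

The cocycles of Proposition 2.3 vanish on $\widehat H$. So $H$ and $\widehat H$ give the same space $\mathfrak w$, and hence the same algebra $\mathfrak r$. Thus $\rho(\widehat H)\cap N_1=\rho(H)\cap N_1$, and $\widehat H=H$.

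**Case 2: every simple factor of $G'$ acts nontrivially on $V$.** If $V=0$, then $G'$ is a torus and $H=P_D=\widehat H$.

Otherwise $p=2$ and $G'$ is simply laced. Induction applied to $\rho^{-1}({}_1V\rtimes H')$ gives $\rho(\widehat H)\subset{}_1V\rtimes H'$. Write $\rho(H)\cap{}_1V={}_1E$. It suffices to find an admissible cocycle which vanishes on $H$ and whose kernel meets ${}_1V$ in ${}_1E$. Below, $T$ and $U$ also denote their images in $G'$.

*Step 1: the module $Y=V/E$.* Let $E_s=E\cap V^s$, and let $E^s$ be the projection of $E$ to $V^s$. The $U$-stable subspaces of $V^s$ form a complete $T$-stable flag. So the $H'$-modules $E_s$ and $E^s$ are $P'$-stable.

Let $E_s^+$ be the term of the flag following $E_s$, or $V^s$ if $E_s=V^s$. Since different factors act on different summands,
$$E\subset\bigoplus_sE_s^+,\qquad Y^U=\Big(\bigoplus_sE_s^+\Big)\Big/E.$$
Thus $P'$ acts on $\bigoplus_s E^s/E_s$ through characters. It follows that the $H'$-stable space $E$ is $P'_{D'}$-stable.

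The projections of the $V^s/E_s$ to their highest weight lines induce a projection $\theta\colon Y\to Y^U$, equivariant for $(P'_{D'})^-$.

Let $S_s/E_s$ be the socle of the $P'$-module $V^s/E_s$. It is simple or zero. Put $S=\bigoplus_sS_s$. Then $S/E$ is a semisimple submodule of $Y$ containing $Y^U$.

*Step 2: extending a cocycle.* The group $\rho(H)/{}_1E$ is the graph of a cocycle $y\colon H'\to Y$ vanishing on $U$. By Lemma 2.1, on $(H')^-$ we have
$$\theta y(g)=\sum_\nu x_\nu(g)\,y_\nu+\pi(g)y_0-y_0.$$
Here $y_0\in Y^U$, the $\nu=2^m\alpha\in\Sigma(P')$ are multiples of simple roots, and $y_\nu\in Y^U$ is nonzero of weight $-\nu|_{D'}$.

For each such $\nu$ there is a weight $\varepsilon$ of $V$ with $\nu+\varepsilon\in X(P')$. By Lemma 1.2, the number $2+2^{-m}\langle\varepsilon,\alpha^\vee\rangle$ is an even integer. Since $|\langle\varepsilon,\alpha^\vee\rangle|\le1$, this forces $\langle\varepsilon,\alpha^\vee\rangle=0$. Then $\langle\nu+\varepsilon,(2\nu)^\vee\rangle=1$, so $2\nu\notin\Sigma(P')$. Hence $\nu$ is a corner of $P'$.

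Let $\phi_\nu\colon L_\nu\to S/E$ be the $P'_{D'}$-linear map sending $w_\nu$ to $y_\nu$. The cocycle
$$\tilde y(g)=\sum_\nu\phi_\nu(z_\nu(g))+gy_0-y_0$$
is admissible, and $\theta\tilde y=\theta y$ on $(H')^-$. By Lemma 1.4, $\tilde y$ extends $y$.

*Step 3: conclusion.* We now have $\rho(H)\subset{}_1S\rtimes P'$. Since $H$ and $T$ generate $P$, this gives $S=V$.

So each nonzero $V^s/E_s$ is simple. The cocycle $(v,g)\mapsto v_s\bmod E_s$ then has a maximal subgroup as kernel, and by Proposition 1.5 it pulls back to one of the $z_\nu$ of $P$. Therefore
$$(v,g)\longmapsto(v\bmod E)-\tilde y(g)$$
defines an admissible cocycle with the required properties. ∎

### 2.5. The triples that occur

**Proposition 2.6.** *The triple attached to $H$ satisfies conditions (1)–(3) of Theorem 1.*

*Proof.* Condition (1) holds by construction. If $Z$ lay in the hyperplane indexed by $\nu$, then $x_\nu$ would vanish on $H^-$ by (1.2). Lemma 1.4 would give $\langle H,T\rangle\subset\ker z_\nu$. This proves (3).

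For (2), let $\chi\ne1$ be a weight of $D$ whose component $c_\chi$ of $c$ is not in $W$. By (1.2), $\chi^p=1$. It remains to show that $c_\chi$ lies in the sum of $W$ and the lines $kw_\nu$ with $\nu$ isolated.

Suppose not. Then there is a linear form $\xi$ on the $\chi$-weight space which vanishes on $W$ and on these lines, and has $\xi(c_\chi)\ne0$. By the proof of Lemma 1.8, the cocycle
$$z(g)=\sum_\nu\xi(w_\nu)z_\nu(g)+\xi(c_\chi)(gw-w)$$
vanishes on $H$. Here the $L_\nu$ that occur are identified, and $w$ is their common highest vector.

Choose $\nu$ of least level $\ell$ with $\xi(w_\nu)\ne0$, and divide by the subgroup $N_{\ell-1}$ of its factor. The cocycle descends, by the remark after Proposition 1.6. So we may assume $\ell=1$.

As $\nu$ is not isolated, some $\sigma\in\Sigma(P)$ of level one has $\langle\nu,\sigma^\vee\rangle\notin p\mathbf Z$. The element $h_\sigma$ is a combination of the $h_\beta$ with $\beta\in\Delta\cap\Psi$ involved in $\sigma$. Lemma 2.2, with $R=H\cap G^\circ$, gives $h_\sigma\in\operatorname{Lie}H$. For $G_2$ with $p=2$, the table shows that $a,b\in\Sigma(P)$, and we use Proposition 2.4 instead. But
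$$dz(h_\sigma)=-\xi(c_\chi)\langle\nu,\sigma^\vee\rangle w\ne0,$$
a contradiction. ∎

**Lemma 2.7.** *For each isolated corner $\nu$ there is a subscheme $J_\nu\subset P\cap U^-$ with the following properties.*

1. *$J_\nu$ acts on $L_\nu$ by translations, and $z_\nu\colon J_\nu\to{}_1L_\nu$ is faithfully flat.*
2. *$J_\nu$ fixes $0\in L_{\nu'}$ for every other corner $\nu'$. It acts trivially on $L_{\nu'}$ if $\nu'$ is isolated of level at least that of $\nu$.*

*Moreover, if $2\nu$ is trivial on $D\supset D_P$, then $gw_\nu-w_\nu\in{}_1L_\nu$ for all points $g$ of $P_D$.*

*Proof.* In type $G_2$, the table shows that isolated corners lie in $X(P)$. So $L_\nu$ is a line, and $J_\nu=U^-[\nu]$ works by Proposition 1.5.

In the other types, let $\ell$ be the level of $\nu$. Let $\Theta$ be the connected component of $\{\beta:n_\beta\ge\ell\}$ containing its support. The image of $P$ in $G/N_{\ell-1}$ lies in a smooth parabolic whose Levi subgroup has $\Theta$ as a component.

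All roots of $\Theta$ of level $\ell$ lie in $\Sigma(P)$. Since $\nu$ is isolated, $\Theta$ has type $B_n$ for some $n\geq1$ and, in its numbering, $\nu=\varepsilon_i$. By Proposition 1.6, $n_{\alpha_i}=\ell$ and $n_{\alpha_j}>\ell$ for $j<i$.

So $P$ maps to $MP^{\alpha_i}\subset\mathrm{SO}_{2n+1}$, and then to ${}_1V\rtimes\mathrm{GL}(V)$ by (2.2). The $P$-module $V$ is simple, and the translation part is $z_\nu$. Take
$$J_\nu=\prod_{j\le i}U^-[\varepsilon_j].$$
Then (1) is clear, and Proposition 1.6 gives $J_\nu\subset\ker z_{\nu'}$. If $\nu'$ is isolated of level $\ell'\geq\ell$ in the same factor, the same description shows that $P\cap N_{\ell'}\cap U^-$ acts on $L_{\nu'}$ by translations. This proves (2).

Finally, suppose $2\nu$ is trivial on $D$. If $i\ge2$, then $\langle2\nu,(2\alpha_{i-1})^\vee\rangle=-1$, so $2\alpha_{i-1}\notin\Sigma(P)$. Thus, for every $i$, the image of $P$ in $\mathrm{GL}(V)$ lies in ${}_1\mathrm{GL}(V)\cdot\operatorname{Stab}(kw_\nu)$. So $P$ acts on the Frobenius image of $w_\nu$ through the character $-2\nu$, which is trivial on $P_D$. ∎

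**Proposition 2.8.** *If $(P,D,Z)$ satisfies conditions (1)–(3) of Theorem 1, it is the triple attached to $H=H(P,D,Z)$.*

*Proof.* Choose $c$ as in condition (2). Applying $\theta$ shows that $\overline H$ is contained in the right-hand side of (1.2). Equality will follow from
$$\overline H\supset{}_1W,\qquad\pi(H^-)=D.\tag{2.3}$$

**Step 1: the case $c=0$.** Here $D\subset H$. Let $O\subset\mathbb V$ be the orbit of $0$ under $P\cap U^-$. Then $H\cap U^-$ is the preimage of $O\cap\mathbb W$.

By Proposition 1.5, the restriction of $z_P$ to $U^-[\nu]$ is $x_\nu w_\nu$ plus higher powers of $x_\nu$. So $k^\Gamma$ is contained in the tangent space of $O$ at $0$, and $W$ is contained in that of $O\cap\mathbb W$. Applying $\theta$ gives ${}_1W\subset\overline H$.

**Step 2: the general case.** We add the terms of $c$ one at a time, in order of decreasing level. Suppose (2.3) holds for the stabiliser $H'$ of $c'+\mathbb W$, and let $c''=c'+sw_\nu$ be the next partial sum.

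Let $g$ be a point of $(H')^-$. By Lemma 2.7, after a faithfully flat extension there is a point $j$ of $J_\nu$ with $z_\nu(j)=s(g^{-1}w_\nu-w_\nu)$. It satisfies $j*c''=c'+sg^{-1}w_\nu$. Hence
$$(gj)*c''=g*c'+sw_\nu\in c''+\mathbb W.$$
We have $\pi(gj)=\pi(g)$. If $g\in U^-$, the top coordinate of $z_\nu(j)$ vanishes, so $gj$ and $g$ have the same image in ${}_1(k^\Gamma)$. Thus (2.3) holds for $c''$.

**Step 3: the envelope.** The smooth group $(P_{\rm red},P_{\rm red})$ fixes $0$. It also fixes $c$, by the last assertion of Lemma 2.7. So $H\supset U$ and $\langle H,T\rangle\supset P_{\rm red}$.

If $\langle H,T\rangle\ne P$, it therefore lies in some $\ker z_\nu$, and $x_\nu$ vanishes on $\overline H$. By (1.2), the coordinate indexed by $\nu$ vanishes on $W$ and on $c$, contrary to condition (3). So the envelope is $P$, and (1.2) identifies the other two invariants as $D$ and $Z$. ∎

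Propositions 2.5, 2.6 and 2.8 together prove Theorem 1.

## 3. Some geometric consequences

### 3.1. Horospherical homogeneous spaces

**Corollary 3.1.** *The $G$-varieties $G/H(P,D,Z)$ and $G/H(P',D',Z')$ are isomorphic if and only if $P=P'$, $D=D'$ and $Z'=tZ$ for some $t\in T(k)$. The normaliser of $H(P,D,Z)$ is parabolic if and only if $Z=k^\Gamma$.*

*Proof.* Suppose $H$ and $gHg^{-1}$ both contain $U$. Then $U$ and $g^{-1}Ug$ are conjugate in $H_{\rm red}$, so $g\in T(k)H(k)$. Conjugation by $t\in T(k)$ sends $(P,D,Z)$ to $(P,D,tZ)$.

The normaliser contains $U$, so it is parabolic exactly when it contains $T$. A $T$-stable affine subspace of $k^\Gamma$ is a coordinate subspace, and by condition (3) it is the whole space. ∎

### 3.2. Odd characteristic

For $p=3$, call $\{\alpha,\beta\}\subset\Delta$ an *exotic pair* of $(P,D)$ if:

- $\alpha$ and $\beta$ are joined by a simple edge;
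- $P\cap U_{-\alpha}$ and $P\cap U_{-\beta}$ have the same finite height $m\ge1$;
- $3^{m-1}(\alpha-\beta)$ is trivial on $D$.

**Corollary 3.2.** *If $p\ge5$, the only subgroup with invariants $(P,D)$ is $P_D$. If $p=3$, the subgroups with these invariants form $2^e$ conjugacy classes, where $e$ is the number of exotic pairs. In characteristic three, horospherical subgroups with non-parabolic normaliser exist exactly when the Dynkin diagram has a simple edge.*

*Proof.* For odd $p$ we have $Z=W$. If $p\ge5$, the $D$-weight spaces of $k^\Gamma$ are lines by Lemma 1.3, so $W=k^\Gamma$. This recovers the theorem of [MT] for $p\geq 5$.

Let $p=3$. Two corners in a factor $G_2$ have different levels, hence different lengths. All other corners are multiples of simple roots. By Lemma 1.3, the weight spaces are therefore lines, together with one plane for each exotic pair.

In each plane, $W$ is either the whole plane or a line other than the two axes. Simple roots are linearly independent, so $T$ permutes the simultaneous choices of such lines transitively.

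Finally, any simple edge is an exotic pair of $(P,D_P)$, where $P$ has height one at its two ends and zero at the other simple roots. ∎

**Example 3.3.** Let $p=3$, $G=\mathrm{SL}_3$ and $x=E_{21}+E_{32}$. If $t_1+t_2+t_3=0$, then $t_2-t_1=t_3-t_2$, so $\operatorname{Lie}T$ normalises $kx$. Also $x^3=0$, and $U$ fixes $x$ modulo $\operatorname{Lie}B$.

Hence $\mathfrak h=\operatorname{Lie}B\oplus kx$ is a $U$-stable restricted subalgebra. The product of $U$ with the corresponding subgroup of height one is a horospherical subgroup with Lie algebra $\mathfrak h$. It is not normalised by $T$, so its normaliser is not parabolic.

This verification does not use Theorem 1. It also locates the exception in [MT], where it is asserted that every Lie subalgebra containing $\operatorname{Lie}U$ is $T$-stable when $p=3$ and $G$ has no factor $G_2$.

### 3.3. Characteristic two

**Example 3.4.** Let $G=\mathrm{SL}_2$ and $P={}_mG\cdot B$ with $m\ge1$. The only corner is $2^{m-1}\alpha$, and it is isolated. We have $D_P=\mu_{2^m}$. Apart from the groups $P_D$, Theorem 1 gives one conjugacy class, for which $D=\mu_{2^{m+1}}$ and $Z$ is a nonzero point. For $m=1$ this is the group $\mathcal B(\infty)$ of [Kno].

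**Example 3.5.** Let $G=\mathrm{SL}_{2n}$. Let $P$ have height one at $\alpha_1,\alpha_3,\dots,\alpha_{2n-1}$ and height zero at the other simple roots. Its corners are these $n$ roots, and they are trivial on $D=D_P$.

So every linear subspace $W\subset k^n$ lying in no coordinate hyperplane defines a subgroup, whose reduced part is $U$. By Corollary 3.1, the conjugacy classes with $\dim W=d$, $0<d<n$, are the orbits of the diagonal torus on a dense open subset of $\operatorname{Gr}(d,n)$. The general ones depend on $(d-1)(n-d-1)$ parameters.

For $\mathrm{SL}_8$ and $d=2$, the parameter is the cross-ratio of four points on $\mathbf P^1$. Together with Corollary 3.2, this proves Theorem 2.

## References

[BMS] M. Brion, M. Maccan, S. Srimathy, *Complete homogeneous varieties over a field*, arXiv:2610.21497.

[CGP] B. Conrad, O. Gabber, G. Prasad, *Pseudo-reductive groups*, second edition, Cambridge University Press, 2015.

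[HL] W. Haboush, N. Lauritzen, *Varieties of unseparated flags*, Contemp. Math. 153 (1993), 35–57.

[Jan] J. C. Jantzen, *Representations of algebraic groups*, second edition, American Mathematical Society, 2003.

[Kno] F. Knop, *Homogeneous varieties for semisimple groups of rank one*, Compositio Math. 98 (1995), 77–89.

[Mac1] M. Maccan, *Projective homogeneous varieties of Picard rank one in small characteristic*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 27 (2026), 613–705.

[Mac2] M. Maccan, *Parabolic subgroups in characteristics two and three*, arXiv:2312.00415.

[MT] M. Maccan, R. Terpereau, *Horospherical subgroups in positive characteristic*, arXiv:2509.15003.

[Pas] B. Pasquier, *Variétés horosphériques de Fano*, Bull. Soc. Math. France 136 (2008), 195–225.

[Wen] C. Wenzel, *Classification of all parabolic subgroup-schemes of a reductive linear algebraic group over an algebraically closed field*, Trans. Amer. Math. Soc. 337 (1993), 211–218.
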